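\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{center}
{\LARGE The algebra of all quantum integrals of the deformed Calogero--Moser problems\vspace{1cm}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract:} The ideal of the Cherednik algebra attached to a deformed
rational Calogero--Moser problem is proven to be projective for every
non-resonant locus configuration. This gives a general Cohen--Macaulay theorem
for quasi-invariants. For integer multiplicities a finitely generated algebra
of quasi-invariants is shown to be Gorenstein exactly when a Baker--Akhiezer
function exists. For the elliptic Calogero--Moser problems of all reduced root
systems, and for the Chalykh--Feigin--Veselov deformation, with positive
integer multiplicities, the algebra of all quantum integrals is shown to be a
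flat Gorenstein deformation of the quasi-invariants.

\section{Introduction}

Chalykh, Feigin and Veselov \cite{CFV98} discovered that the quantum
Calogero--Moser (CM) problem stays integrable if the mass of one particle is
changed in a suitable way. The elliptic version of their operator is
\begin{equation}
\mathcal{H}_{m}=-\left(m\partial_{1}^{2}+\partial_{2}^{2}+\ldots+\partial_{n}^{2}\right)
+2(m+1)\sum_{j=2}^{n}\wp(x_{1}-x_{j})+2m(m+1)\sum_{2\leq i<j\leq n}\wp(x_{i}-x_{j}).
\label{Hm}
\end{equation}
Khodarinova \cite{Kh} constructed $n$ commuting integrals of (\ref{Hm}). For
integer $m$ there are more, by a theorem of Chalykh, Etingof and Oblomkov
\cite{CEO}; an explicit example is in \cite{KP}. That theorem does not tell
which integrals exist or what algebra they form. We answer these questions
for (\ref{Hm}) and prove structure theorems for the integrals of deformed CM
problems in general.

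For a rational potential the integrals are labelled by an algebra $Q$ of
polynomials called quasi-invariants \cite{CV, CFV}. Berest and Chalykh
\cite{BC} established this for all generalized locus configurations, a class
which includes the systems of Sergeev and Veselov \cite{SV} related to Lie
superalgebras. The structure of $Q$ has been studied family by family. For
Coxeter systems $Q$ is Cohen--Macaulay and Gorenstein \cite{EG}, and its ring
of differential operators is Morita equivalent to the Weyl algebra
\cite{BEG}. The Cohen--Macaulay property is known for the deformed root
systems $A_{n}(m)$ and $C_{n}(m,l)$ \cite{FV}, for the deformed Newton sums
with generic parameter \cite{BCES}, and for several related algebras
\cite{ER}. The Gorenstein property is known for $A_{n}(m)$ (Feigin's appendix
to \cite{ER}) and in various planar cases \cite{FV, FJ}.

Our main result, Theorem 1, treats all non-resonant configurations at once,
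with complex multiplicities and without any classification. It says that the
ideal introduced in \cite{BC} is projective and that the corresponding module
of quasi-invariants is Cohen--Macaulay. Theorem 2 characterizes the
configurations with Gorenstein $Q$ by the existence of a Baker--Akhiezer
function. Feigin and Johnston \cite{FJ} had found this equivalence for planar
configurations with at most one multiplicity greater than one. Theorem 3
passes to elliptic potentials. It shows that every quasi-invariant is the
highest symbol of an integral, both for (\ref{Hm}) and for the elliptic CM
problem of any reduced root system, and that there are no other symbols.

\section{Preliminaries and main result}

Let $V=\mathbb{C}^{n}$ carry a non-degenerate symmetric bilinear form with
Laplacian $\Delta$. We identify a vector $\alpha$ with the linear function
$(\alpha,x)$. If $(\alpha,\alpha)\neq0$, then $\Pi_{\alpha}$ is the hyperplane
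$\alpha=0$ and $s_{\alpha}$ is the reflection in it.

Let $W$ be a finite group generated by orthogonal reflections, possibly
trivial. A \textit{configuration of type $W$} is a finite set
$\mathcal{A}=R\sqcup\mathcal{B}$ of pairwise non-proportional non-isotropic
vectors with multiplicities $m_{\alpha}$, subject to three conditions. The
group $W$ permutes the vectors up to sign and preserves the multiplicities.
The $\Pi_{\alpha}$ with $\alpha\in R$ are the mirrors of $W$. The
multiplicities are complex numbers on $R$ and positive integers on
$\mathcal{B}$. Put
\begin{gather*}
u_{\alpha}=\frac{m_{\alpha}(m_{\alpha}+1)(\alpha,\alpha)}{(\alpha,x)^{2}},\qquad
L=\Delta-\sum_{\alpha\in\mathcal{A}}u_{\alpha},\qquad
\delta=\prod_{\alpha\in\mathcal{B}}\alpha^{m_{\alpha}},\\
g=\prod_{\alpha\in\mathcal{A}}\alpha^{m_{\alpha}},\qquad
g_{\alpha}=g/\alpha^{m_{\alpha}},\qquad
\mathcal{L}=gLg^{-1}.
\end{gather*}
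Any local branch of $g$ may be used. The polynomial $\delta$ is
$W$-invariant, because it vanishes identically on no mirror.

A function $f$, holomorphic at a generic point of $\Pi_{\alpha}$ with
$\alpha\in\mathcal{B}$, is \textit{quasi-invariant along $\alpha$} if
$f(x)-f(s_{\alpha}x)$ is divisible by $\alpha^{2m_{\alpha}}$. This property
is preserved by sums, products and arbitrary powers of non-vanishing
functions. We call $\mathcal{A}$
\begin{itemize}
\item a \textit{locus configuration} \cite{CFV, BC} if
$\sum_{\beta\neq\alpha}u_{\beta}$ is quasi-invariant along $\alpha$ for all
$\alpha\in\mathcal{B}$;
\item \textit{balanced} if $g_{\alpha}$ is quasi-invariant along $\alpha$ for
all $\alpha\in\mathcal{B}$, that is,
\begin{equation}
\sum_{\beta\neq\alpha}\frac{m_{\beta}(\alpha,\beta)^{2j-1}}{(\beta,x)^{2j-1}}=0
\quad\text{on }\Pi_{\alpha},\qquad j=1,\ldots,m_{\alpha};
\label{balanced}
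\end{equation}
\item \textit{non-degenerate} if the form is non-degenerate on every
intersection of the $\Pi_{\alpha}$, as it is for real Euclidean
configurations.
\end{itemize}
Balanced configurations are locus configurations (Lemma 2 in Section 6).

The algebra and the module of quasi-invariants are
\begin{align*}
Q&=\{f\in\mathbb{C}[V]^{W}:\ f\text{ is quasi-invariant along }\alpha\text{ for all }\alpha\in\mathcal{B}\},\\
U&=\{f\in\mathbb{C}[V]^{W}:\ f/g_{\alpha}\text{ is quasi-invariant along }\alpha\text{ for all }\alpha\in\mathcal{B}\}.
\end{align*}
Both are graded and contain $\delta^{2}\mathbb{C}[V]^{W}$, and $U=Q$ in the
balanced case. For a locus configuration $Q$ is isomorphic to a maximal
commutative algebra of differential operators containing $L$ \cite{BC}.

The algebra $Q$ is finitely generated exactly when $\mathcal{A}$ is
non-degenerate, and then $\mathbb{C}[V]$ is finite over $Q$ (Lemma 1). In that
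case we fix homogeneous $p_{1},\ldots,p_{n}\in Q$ whose only common zero is
the origin, and put $S=\mathbb{C}[p_{1},\ldots,p_{n}]$. The Cohen--Macaulay
property of $U$ or $Q$ means freeness over $S$. We refer to \cite{BH} for
commutative algebra, and will use the following fact several times.

\smallskip
$(\ast)$ \textit{If $N\subset N'$ are finitely generated torsion-free
$S$-modules, $N$ is reflexive, and the support of $N'/N$ has codimension at
least two, then $N=N'$.}
\smallskip

For $\alpha\in\mathcal{B}$ we also need the polynomial
\begin{equation}
f_{\alpha}=\prod_{\beta\in\mathcal{B}\setminus\{\alpha\}}
\bigl((\beta,x)(\beta,s_{\alpha}x)\bigr)^{2m_{\beta}}.
\label{falpha}
\end{equation}
It is $s_{\alpha}$-invariant and does not vanish identically on $\Pi_{\alpha}$.

The rational Cherednik algebra $H$ is the algebra of operators on
$\mathbb{C}[V]$ generated by $W$, the functions $x_{a}=(a,x)$ and the Dunkl
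operators
\begin{equation*}
y_{a}=\partial_{a}-\sum_{\alpha\in R}m_{\alpha}\frac{(\alpha,a)}{(\alpha,x)}(1-s_{\alpha}),\qquad a\in V.
\end{equation*}
For $W=1$ it is the Weyl algebra. We recall its standard properties
\cite{EG2}. It is graded by $\deg x=1$, $\deg y=-1$. For the filtration by the
order in $y$, and for the filtration by the total degree in $x$ and $y$, the
associated graded algebra is $\mathbb{C}[V\times V]\rtimes W$ (the PBW
theorem). So $H$ is Noetherian of finite global dimension. For an invariant
polynomial $p$ the derivation $\mathrm{ad}\,p$ is locally nilpotent, so the
localization $H[p^{-1}]$ exists. Let $e=|W|^{-1}\sum w$, and let $y^{2}$ be
the sum of $y_{a}^{2}$ over an orthonormal basis. Then $[y^{2},x_{a}]=2y_{a}$,
and $y^{2}$ acts on invariants as the CM operator of $R$ in the radial gauge.
Hence
\begin{equation}
\mathcal{L}e=\delta\Bigl(y^{2}-\sum_{\alpha\in\mathcal{B}}u_{\alpha}\Bigr)\delta^{-1}e\in H[\delta^{-1}].
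\label{Le}
\end{equation}
Our main object is the graded right ideal
\begin{equation*}
\mathcal{M}=\{D\in eH:\ D\,\mathbb{C}[V]\subset U\}.
\end{equation*}

Let $W'\subset W$ be the stabilizer of a point, $F$ its fixed subspace, and
$H(W')$ the Cherednik algebra of $W'$ acting on $F^{\perp}$. We call
$\mathcal{A}$ \textit{resonant} if, for some such $W'$, both of the following
hold: $H(W')$ has a non-zero finite-dimensional module, and the orthogonal
projection to $F$ of some $\alpha\in\mathcal{B}$ has zero square. For
non-degenerate $\mathcal{A}$ the second condition means $\alpha\in F^{\perp}$.
There is no resonance in any of these cases:
\begin{itemize}
\item $W=1$;
\item $\mathcal{A}$ is non-degenerate and no vector of $\mathcal{B}$ lies in
the span of $R$;
\item $1$ is not a rational linear combination of the $m_{\alpha}$,
$\alpha\in R$.
\end{itemize}
For the last case take the trace of the relation
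$\sum_{a}[y_{a},x_{a}]=\dim F^{\perp}-2\sum m_{\alpha}s_{\alpha}$ in $H(W')$.

\medskip
\textbf{Theorem 1.} \textit{Let $\mathcal{A}$ be a non-resonant locus
configuration of type $W$. Then $\mathcal{M}$ is a projective $H$-module. If
$\mathcal{A}$ is also non-degenerate, then $U$ is a Cohen--Macaulay
$Q$-module, and for every integer $l\geq2$}
\begin{equation}
U=\sum_{j\geq0}\mathcal{L}^{j}\bigl(\delta^{l}\,\mathbb{C}[V]^{W}\bigr).
\label{generation}
\end{equation}
\textit{If, moreover, $\mathcal{A}$ is balanced, then the algebra $Q$ is
Cohen--Macaulay.}
\medskip

\textbf{Remark.} Up to a gauge transformation $\mathcal{M}e$ is the ideal of
Berest and Chalykh \cite{BC}, who studied its reflexivity. Let $W=1$ and let
$\mathcal{A}$ be non-degenerate. The proof gives $U=\mathcal{M}\,\mathbb{C}[V]$,
so $\mathrm{End}_{H}\mathcal{M}$ is the ring of all differential operators
preserving $U$. The Weyl algebra is simple, so $\mathcal{M}$ is a projective
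generator. This ring is therefore Morita equivalent to the Weyl algebra, which
extends the theorem of \cite{BEG} beyond the Coxeter case.

\textbf{Idea of the proof of Theorem 1.} The automorphisms
$\sigma_{t}=\exp(t\,\mathrm{ad}\,y^{2})$ of $H$ describe free motion: they send
$x_{a}$ to $x_{a}+2ty_{a}$. The locus conditions allow one to lift them to
$\mathcal{M}$, hence to the modules $\mathrm{Ext}^{i}_{H}(\mathcal{M},H)$. For
$i>0$ these modules are supported on $\delta=0$. A free particle which always
stays on $\Pi_{\alpha}$ has both its normal coordinate and its normal momentum
equal to zero. The uncertainty principle forbids this, so the modules vanish
and $\mathcal{M}$ is projective. Tensoring with $\mathcal{M}$ then carries the
Cohen--Macaulay property from $\mathbb{C}[V]$ to $U$. The details are in
Section 6, which does not depend on Sections 3--5.

\section{Examples: root systems and Lie superalgebras}

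\subsection{Integer multiplicities}

Take $W=1$. Theorem 1 applies to every locus configuration in the sense of
\cite{CFV}, real or complex. Coxeter systems are balanced by symmetry. For
$A_{n}(m)$ and $C_{n}(m,l)$ with positive parameters, one has to check
(\ref{balanced}) only for the deformed roots, where $j=1$, and this is
immediate. So we recover the Cohen--Macaulay theorems of \cite{EG, FV}. By
Theorem 2 all these algebras are Gorenstein, including those of $C_{n}(m,l)$
in every rank.

\subsection{Two kinds of particles}

Let $V=\mathbb{C}^{r+s}$ with $(x,x)=\sum\mu_{i}x_{i}^{2}$, where
$\mu_{i}=a\neq0$ for $i\leq r$ and $\mu_{i}=1$ for $i>r$. Give $x_{i}-x_{j}$
the multiplicity $\mu_{i}\mu_{j}/a$, and let $W=S_{r}\times S_{s}$. This
balanced configuration corresponds to $sl(r,s)$ \cite{SV}. The case $r=1$,
$a=1/m$ is that of (\ref{Hm}). Put
\begin{equation*}
\mathcal{E}=\{j/i:\ 1\leq i\leq r,\ 1\leq j\leq s\}.
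\end{equation*}

\textbf{Corollary 1.} \textit{If $-a\notin\mathcal{E}$, then $Q$ is
Cohen--Macaulay. If also $a\notin\mathcal{E}$, then $Q$ coincides with the
algebra $\Lambda$ generated by the deformed Newton sums
$n_{d}=\sum\mu_{i}x_{i}^{d}$.}

\smallskip
Thus the genericity assumption of \cite{BCES} can be replaced by the exclusion
of an explicit finite set.

\textbf{Proof.} The first assumption says that no group of particles has zero
total mass, which is non-degeneracy. No vector of $\mathcal{B}$ lies in the
span of $R$, so Theorem 1 applies.

Clearly $\Lambda\subset Q$. The operator $\mathcal{L}$ has order two and kills
constants. It preserves $\Lambda$, because
\begin{equation*}
\mathcal{L}n_{d}=d(d-1)\Bigl(1+\frac{1}{a}\Bigr)n_{d-2}-\frac{d}{a}\sum_{b+c=d-2}n_{b}n_{c},
\qquad(\nabla n_{b},\nabla n_{c})=bc\,n_{b+c-2}.
\end{equation*}
The $n_{d}$ determine the total mass at each point of $\mathbb{C}$. When
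$\pm a\notin\mathcal{E}$, this mass determines the number of particles of each
kind at that point. Hence the homogeneous map $V/W\to\mathrm{Spec}\,\Lambda$
is injective and finite. We have
\begin{equation*}
\sum_{d\geq0}n_{d}t^{-d-1}=a\frac{A'}{A}+\frac{B'}{B},\qquad
A=\prod_{i\leq r}(t-x_{i}),\quad B=\prod_{i>r}(t-x_{i}).
\end{equation*}
A tangent vector in the kernel of the differential of our map satisfies
$a\dot{A}/A+\dot{B}/B=0$, so it is zero when $A$ and $B$ are coprime. The map
is therefore an isomorphism where $\delta\neq0$, and
$\delta^{l}\mathbb{C}[V]^{W}\subset\Lambda$ for some $l$. Now
(\ref{generation}) gives $Q\subset\Lambda$. $\square$

If $1/a$ is a positive integer we may instead take $W=S_{r}$. Then Theorem 1
shows that the algebras of partially symmetric quasi-invariants studied in
\cite{ER} are Cohen--Macaulay for all $r$, $s$ and $1/a$.

\subsection{Other superalgebras and three kinds of particles}

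All configurations of \cite{SV} are balanced, by the residues of the
``main identity'' of that paper. The algebra $Q$ of $BC(r,s)$ is that of the
previous example in the variables $x_{i}^{2}$.

For $AB(1,3)$, $G(1,2)$ and $D(2,1,\lambda)$ the group $W$ has a direct factor
$\mathbb{Z}_{2}$ whose root is orthogonal to no vector of $\mathcal{B}$. In
the non-degenerate case a subgroup $W'$ causing resonance must contain this
factor. The Cherednik algebra of $\mathbb{Z}_{2}$ has non-zero
finite-dimensional modules only for a multiplicity in $\frac{1}{2}+\mathbb{Z}$.
Away from these values, $Q$ is Cohen--Macaulay whenever it is finitely
generated.

The Gaiotto--Rap\v{c}\'{a}k system with three kinds of particles is a locus
configuration of type $S_{n_{1}}\times S_{n_{2}}\times S_{n_{3}}$ \cite{BC}.
No vector of $\mathcal{B}$ lies in the span of $R$. So $\mathcal{M}$ is
projective and $U$ is Cohen--Macaulay for all non-degenerate values of the
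parameters.

\section{The Gorenstein property and the Baker--Akhiezer function}

In this section and the next $W=1$ and $M=\sum m_{\alpha}$. We need the
following results of \cite[Sections 1--3]{CFV}. For a locus configuration,
Berest's formula
\begin{equation}
\phi(k,x)=\frac{1}{2^{M}M!}\bigl(\mathcal{L}-(k,k)\bigr)^{M}\bigl[\delta(x)^{2}e^{(k,x)}\bigr]
\label{Berest}
\end{equation}
gives a solution of $\mathcal{L}\phi=(k,k)\phi$ which is symmetric in $k$ and
$x$. It has the form $e^{(k,x)}\sum_{j=0}^{M}\Phi_{j}(k,x)$, where $\Phi_{j}$
is a polynomial of bidegree $(j,j)$ and $\Phi_{M}=\delta(k)\delta(x)$. In
particular $\phi(k,0)=\phi(0,0)$. Put $\psi=\phi/\delta(k)\delta(x)$. There are
commuting operators $L_{q}$, $q\in Q$, with $L_{q}\psi=q(k)\psi$. If $q$ is
homogeneous of degree $d$, then $L_{q}$ is homogeneous of degree $-d$ and has
the highest symbol $q$.

\medskip
\textbf{Theorem 2.} \textit{Let $\mathcal{A}$ be any non-degenerate
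configuration with positive integer multiplicities. The following are
equivalent:}

\textit{(i) the algebra $Q$ is Gorenstein;}

\textit{(ii) $\mathcal{A}$ is balanced;}

\textit{(iii) there is a Baker--Akhiezer function in the sense of \cite{CV},
that is, a function $P(k,x)e^{(k,x)}$, quasi-invariant in $k$ along every
$\alpha$, where $P$ is a polynomial in $k$ with the highest term $\delta(k)$.}

\textit{Under these conditions $\phi(0,0)\neq0$.}
\medskip

For real configurations the last assertion is known \cite{FHV}. Its role in
the Coxeter case was found in \cite{EG}.

\textbf{Proof.} Let $T$ be a homogeneous generator of the free
$\mathbb{C}[V]$-module $\mathrm{Hom}_{S}(\mathbb{C}[V],S)$, extended to
$\mathbb{C}(V)$. For a graded algebra $B$ with $Q\subset B\subset\mathbb{C}[V]$
put
\begin{equation*}
B^{\vee}=\{f\in\mathbb{C}(V):\ T(fB)\subset S\}\cong\mathrm{Hom}_{S}(B,S).
\end{equation*}
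This is a reflexive $S$-module. The algebra $B$ is Gorenstein if and only if it
is Cohen--Macaulay and $B^{\vee}=hB$ for some $h$. In that case
\begin{equation}
\mathbb{C}[V]=\mathbb{C}[V]^{\vee}=\{f:\ f\,\mathbb{C}[V]\subset B^{\vee}\}=h\,\mathfrak{c},
\label{conductor}
\end{equation}
where $\mathfrak{c}$ is the largest ideal of $\mathbb{C}[V]$ contained in $B$.

Let $Q_{\alpha}$ be the algebra of polynomials quasi-invariant along a single
$\alpha$. In suitable coordinates it is
$\mathbb{C}[x_{1}^{2},x_{1}^{2m_{\alpha}+1},x_{2},\ldots,x_{n}]$, a
hypersurface ring, so it is Gorenstein. Here
$\mathfrak{c}=(\alpha^{2m_{\alpha}})$, and (\ref{conductor}) gives
$Q_{\alpha}^{\vee}=\alpha^{-2m_{\alpha}}Q_{\alpha}$. We claim that $Q^{\vee}$
equals
\begin{equation*}
\Omega=\{f\in\delta^{-2}\mathbb{C}[V]:\ \alpha^{2m_{\alpha}}f\text{ is quasi-invariant along }\alpha\text{ for all }\alpha\}.
\end{equation*}
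The inclusions $\delta^{2}\mathbb{C}[V]\subset Q$ and
$f_{\alpha}Q_{\alpha}\subset Q$ give $Q^{\vee}\subset\Omega$. In the other
direction, $\delta^{2}\Omega\subset\mathbb{C}[V]\subset Q^{\vee}$ and
$f_{\alpha}\Omega\subset Q_{\alpha}^{\vee}\subset Q^{\vee}$. The common zeros
of $\delta$ and all $f_{\alpha}$ have codimension at least two, so $(\ast)$
proves the claim.

If (ii) holds, then $\Omega=\delta^{-2}Q$, and $Q$ is Cohen--Macaulay by
Theorem 1. This gives (i). If (i) holds, then (\ref{conductor}) with
$\mathfrak{c}=(\delta^{2})$ gives $\delta^{-2}\in\Omega$. Thus
$g_{\alpha}^{-2}$ is quasi-invariant along $\alpha$, which is (ii).

For any locus configuration $\phi/g_{\alpha}(x)$ is quasi-invariant in $x$
along $\alpha$, by (\ref{Berest}) and Lemma 2. Under (ii) the same holds for
$\phi$, so by symmetry $\phi/\delta(x)$ satisfies (iii). Conversely, assume
(iii). By \cite[Corollary 2.7 and Theorem 2.2]{CFV}, $\mathcal{A}$ is a locus
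configuration and the function in (iii) is $\phi/\delta(x)$. So both $\phi$
and $\phi/g_{\alpha}$ are quasi-invariant in $x$ along $\alpha$. By the
equation for $\phi$, its order of vanishing on $\Pi_{\alpha}$ is $0$ or
$2m_{\alpha}+1$, and the form of $\Phi_{M}$ excludes the latter. Dividing, we
get (ii).

Finally, let $c_{j}(k)$ be the value of
$(\mathcal{L}-(k,k))^{j}[\delta^{2}e^{(k,x)}]$ at $x=0$. It is a homogeneous
polynomial of degree $2j-2M$, so it is zero for $j<M$. By the equation for
$\phi$ it is zero for $j>M$. If $\phi(0,0)=0$, then all $c_{j}$ vanish.
Expanding in $k$, we find that $\mathcal{L}^{j}(\delta^{2}f)$ vanishes at the
origin for all $j$ and all polynomials $f$. This contradicts
(\ref{generation}), since $1\in U$. $\square$

\section{All integrals of the elliptic problem}

Let $n\geq2$, and let $\mathcal{A}$ be non-degenerate and balanced. Suppose
that its vectors are primitive elements of a lattice generated by a basis of
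$V$. Let $\Gamma_{0}$ be the dual lattice, $\Gamma=\Gamma_{0}+\tau\Gamma_{0}$
and $X=V/\Gamma$. Consider
\begin{equation*}
\hat{L}=\Delta-\sum_{\alpha\in\mathcal{A}}m_{\alpha}(m_{\alpha}+1)(\alpha,\alpha)\,\wp\bigl((\alpha,x)\bigr),
\end{equation*}
where $\wp$ has the periods $1$ and $\tau$. The hyperplanes
$(\alpha,x)\in\mathbb{Z}+\tau\mathbb{Z}$ will be called walls. An
\textit{integral} is a differential operator on $X$ with meromorphic
coefficients which commutes with $\hat{L}$. We make two assumptions.

(E1) The operator $\hat{L}$ is a generalized Lam\'{e} operator \cite{CEO}: on
each wall the regular part of the potential is quasi-invariant, with the
multiplicity $m_{\alpha}$, under the reflection in that wall.

(E2) There are commuting integrals $I_{1}=\hat{L},I_{2},\ldots,I_{n}$ whose
highest symbols $p_{1},\ldots,p_{n}$ have no common zero except the origin,
and the Jacobian $J$ of these symbols has a simple zero along each
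$\Pi_{\alpha}$.

Put $d_{i}=\deg p_{i}$ and $N=d_{1}\cdots d_{n}$.

\medskip
\textbf{Theorem 3.} \textit{Under these assumptions the algebra $\mathcal{I}$
of all integrals of $\hat{L}$ is commutative, and its algebra of highest
symbols is exactly $Q$. The algebra $\mathcal{I}$ is Gorenstein and is a free
module of rank $N$ over $\mathbb{C}[I_{1},\ldots,I_{n}]$. For every point of
$\mathrm{Spec}\,\mathcal{I}$ the space of joint eigenfunctions is
one-dimensional.}

\medskip
\textbf{Corollary 2.} \textit{These conclusions hold for the operator
(\ref{Hm}) with any positive integer $m$, where $N=n!$. They also hold for the
elliptic CM operator of any reduced irreducible root system of rank $n\geq2$
with invariant positive integer multiplicities, where $N$ is the order of the
Weyl group.}
\medskip

\textbf{Proof of Corollary 2.} For (E1) see \cite[Section 4]{CEO}. For a root
system take the root lattice. Cherednik's integrals \cite{Ch} (see
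\cite[Section 4.2]{CEO}) have the basic invariants as symbols, and their
Jacobian is the product of the positive roots.

For (\ref{Hm}) take the lattice generated by $x_{1},\ldots,x_{n}$. The highest
symbols of the commuting integrals of \cite[Theorem 2]{Kh} are, up to non-zero
factors, the coefficients of $t,\ldots,t^{n}$ in
$(1+mt\xi_{1})^{1/m}\prod_{j\geq2}(1+t\xi_{j})$. They generate the same algebra
as $m^{-1}(m\xi_{1})^{d}+\xi_{2}^{d}+\ldots+\xi_{n}^{d}$, $d=1,\ldots,n$. These
power sums have positive weights, so their only common zero is the origin.
Their Jacobian is proportional to the Vandermonde determinant of
$m\xi_{1},\xi_{2},\ldots,\xi_{n}$. This gives (E2). $\square$

\medskip
\textbf{Proof of Theorem 3.} We use two facts from \cite[Section 3]{CEO}. The
arguments given there do not require $\mathcal{A}$ to span $V$. First, a
meromorphic symbol which Poisson commutes with $(\xi,\xi)$ has no poles.
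Consequently an integral has a constant highest symbol and is regular outside
the walls. Secondly, for every $\lambda\in\mathbb{C}^{n}$ the space
$\mathrm{Sol}_{\lambda}$ of local solutions of the system
$I_{i}f=\lambda_{i}f$ has dimension $N$, and all solutions extend
meromorphically to $V$.

Identify $S$ with $\mathbb{C}[I_{1},\ldots,I_{n}]$ and with the polynomials in
$\lambda$. Let $\mathcal{I}'\subset\mathcal{I}$ be the centralizer of $S$.

\smallskip
\textit{Step 1: the symbols of integrals are quasi-invariants.} Near a generic
point of a wall, with normal coordinate $z$ and multiplicity $m$, consider the
space $\mathcal{Q}$ of germs $z^{-m}h$ with quasi-invariant $h$. It is stable
under $\hat{L}$, by (E1) and the calculation in Lemma 2. Suppose that a germ
$f$, with poles on the wall only, is not in $\mathcal{Q}$, and let $cz^{a}$ be
its lowest forbidden term. Then the lowest forbidden term of $\hat{L}f$ is
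$(a+m)(a-m-1)cz^{a-2}\neq0$. So every $\hat{L}$-stable space of such germs
with poles of bounded order lies in $\mathcal{Q}$. In particular, integrals
preserve $\mathcal{Q}$ and $\mathrm{Sol}_{\lambda}\subset\mathcal{Q}$. The same
argument applies to the rational operators $L_{q}$.

Since $\mathcal{A}$ is balanced, the germs at the origin satisfying all these
conditions form the space
\begin{equation*}
\mathcal{Q}_{0}=\{h/\delta:\ h\text{ is holomorphic at }0\text{ and quasi-invariant along all }\alpha\}.
\end{equation*}
Define a functional on it by $v(h/\delta)=h(0)$.

Let $P$ be an integral of order $d$ with the symbol $p$. The lowest
homogeneous component $P^{0}$ of its expansion at the origin commutes with
$L$. The highest symbol of $P^{0}$ has no poles, so the degree of $P^{0}$ is
at least $-d$. Hence this degree is $-d$, and $P^{0}=p(\partial)+\ldots$ with
lower coefficients of negative degrees. Note that
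\begin{equation}
h\in\mathbb{C}[V][\delta^{-1}],\quad\partial_{k}h=0,\quad\delta(k)\neq0
\qquad\Longrightarrow\qquad h\in\mathbb{C}[V],
\label{nopoles}
\end{equation}
where $\partial_{k}$ is the derivative in $x$ along the vector $k$. Now
$(P^{0}-p(k))\psi$ is an eigenfunction of $L$ equal to $e^{(k,x)}$ times a
rational function of negative degree. The top homogeneous part of that
function is killed by $\partial_{k}$, so it is zero by (\ref{nopoles}). Thus
$P^{0}\psi=p(k)\psi$, and therefore $p(k)\phi(k,x)$ is quasi-invariant in $k$.
Putting $x=0$ and using Theorem 2, we get $p\in Q$ and $P^{0}=L_{p}$.

\smallskip
\textit{Step 2: a free module containing $\mathcal{I}'$.} Let $\mathcal{N}$ be
the space of linear functionals on $\mathcal{Q}_{0}$ which depend on a finite
jet of $h$, filtered by the order of the jet. Then
$\mathrm{gr}\,\mathcal{N}$ is the graded dual of $Q$. Integrals act on
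$\mathcal{N}$ by composition, and $P$ acts on $\mathrm{gr}\,\mathcal{N}$ as
$L_{p}$.

The functional $v\circ L_{q}$ takes the value $q(k)\phi(0,0)$ on
$\phi/\delta(x)$. So the map $q\mapsto v\circ L_{q}$ is injective. By counting
dimensions it is an isomorphism of $Q$-modules $Q\to\mathrm{gr}\,\mathcal{N}$.
By Theorem 1, $\mathcal{N}$ is a free $S$-module, and its rank is $N$. The map
\begin{equation*}
\rho:\mathcal{I}'\to\mathcal{N},\qquad P\mapsto v\circ P,
\end{equation*}
is $S$-linear, and $\mathrm{gr}\,\rho$ is the inclusion of the symbols into
$Q$. Our task is to prove that $\rho$ is onto.

Jets separate germs, so the fibre of $\mathcal{N}$ at $\lambda$ maps onto
$\mathrm{Sol}_{\lambda}^{*}$. Both spaces have dimension $N$, so this map is
an isomorphism.

\smallskip
\textit{Step 3: monodromy.} The relation between monodromy and additional
integrals used here goes back to \cite{BrEG}. Let $\mathcal{O}$ be the ring of
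meromorphic functions on $X$ with poles on the walls. Let
$b_{1}=1,\ldots,b_{N}$ be a homogeneous basis of $\mathbb{C}[V]$ over
$\mathbb{C}[p_{1},\ldots,p_{n}]$. Then the $b_{i}(\partial)$ form a basis of
$\mathcal{O}[\partial]$ over $\mathcal{O}\otimes S$, with $S$ acting on the
right. For the column $\mathbf{f}=(b_{i}(\partial)f)$ our system becomes
$d\mathbf{f}=\omega(x,\lambda)\mathbf{f}$. Elements of $\mathcal{I}'$ are the
endomorphisms of the $(\mathcal{O}[\partial],S)$-bimodule
$\mathcal{O}[\partial]$, so
\begin{equation}
\mathcal{I}'\cong\{Y\in\mathrm{Mat}_{N}(\mathcal{O}\otimes S):\ dY=[\omega,Y]\}.
\label{kernel}
\end{equation}
This is the kernel of a map of free $S$-modules. It is finitely generated by
Step 2, hence reflexive. Its formation commutes with the flat extension from
$S$ to the ring $S_{\lambda}^{an}$ of holomorphic germs at $\lambda$.

Let $\Psi(x,\lambda)$ be a fundamental matrix, holomorphic in $\lambda$, and
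let $\gamma\in\Gamma$. The matrix $\Psi(x+\gamma,\lambda)\Psi(x,\lambda)^{-1}$
solves the equation in (\ref{kernel}). It is periodic because $\Gamma$ is
abelian. So for each $\lambda$ its entries lie in $\mathcal{O}$. By the Baire
and identity theorems they lie in a finite-dimensional subspace of
$\mathcal{O}$ independent of $\lambda$. The matrix thus belongs to
$\mathcal{I}'\otimes_{S}S_{\lambda}^{an}$. Consequently each translation by a
period acts on $\mathrm{Sol}_{\lambda}$ as some element of $\mathcal{I}'$.

Call $\lambda$ \textit{bad} if the translations have a common eigenvector
$f\in\mathrm{Sol}_{\lambda}$ with $v(f)=0$. Suppose that $\lambda$ is in the
support of $\mathcal{N}/\rho(\mathcal{I}')$. By Nakayama's lemma the
annihilator of $\rho(\mathcal{I}')$ in $\mathrm{Sol}_{\lambda}$ is non-zero.
It lies in $\ker v$ and is stable under $\mathcal{I}'$, hence under the
translations. So $\lambda$ is bad.

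\smallskip
\textit{Step 4: uniqueness in the rational limit.} Let $\Sigma\subset V$ be
the cone formed by the origin, the pairwise intersections of the
$\Pi_{\alpha}$, and the zeros of $J/\alpha$ on each $\Pi_{\alpha}$. Its
codimension is at least two. We claim that for $k\notin\Sigma$ every solution
of the system $L_{p_{i}}f=p_{i}(k)f$ of the form
\begin{equation}
f=e^{(k,x)}G(x)/\delta(x),\qquad G\in\mathbb{C}[V],\quad\deg G\leq M,
\label{small}
\end{equation}
is proportional to $\phi(k,x)/\delta(x)$. In particular $G(0)\neq0$ if
$G\neq0$.

By the equation $L\psi=(k,k)\psi$ and (\ref{nopoles}), the term of degree $-1$
in $e^{-(k,x)}\psi$ is $-\sum_{\beta}(\beta,x)u_{\beta}/2(\beta,k)$.
Substituting into $L_{p}\psi=p(k)\psi$, we obtain for $p\in Q$
\begin{equation}
e^{-(k,x)}L_{p}\,e^{(k,x)}=p(k)+\partial_{\nabla p(k)}
+\frac{1}{2}\Bigl(\sum_{a,b}p_{ab}(k)\partial_{a}\partial_{b}
-\sum_{\beta}\frac{(\beta,\nabla p(k))}{(\beta,k)}\,u_{\beta}\Bigr)+\ldots.
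\label{expansion}
\end{equation}
Here $p_{ab}$ are the second derivatives in orthonormal coordinates, and the
omitted terms have degree at most $-3$ in $x$. Both sides are polynomial in
$k$.

Let $h$ be the top homogeneous part of $G/\delta$. It has degree at most zero
and is killed by all $\partial_{\nabla p_{i}(k)}$. If $\delta(k)\neq0$, then
$h$ is constant by (\ref{nopoles}), since $\nabla p_{1}(k)=2k$.

Otherwise $k$ lies on exactly one hyperplane, say $x_{1}=0$, of multiplicity
$m$. As $J/\alpha\neq0$ at $k$, the matrix with the rows
$(\partial_{1}^{2}p_{i},\partial_{2}p_{i},\ldots,\partial_{n}p_{i})$ is
invertible there. So the gradients $\nabla p_{i}(k)$ span the hyperplane, and
$h=cx_{1}^{a}$ with $a\leq0$. Moreover, some linear combination $p$ of the
$p_{i}$ has $\nabla p(k)=0$ and $p_{11}(k)\neq0$. For this $p$, formula
(\ref{expansion}) gives $a(a-1)=m(m+1)$, so $a=-m$.

In both cases $h$ is determined up to a factor. So the solutions (\ref{small})
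form a space of dimension at most one, and the claim follows.

\smallskip
\textit{Step 5: the set of bad points contains no algebraic hypersurface.}
Suppose that it contains one. Its preimage under the finite map
$\mathbf{p}=(p_{1},\ldots,p_{n})$ is a hypersurface in $V$, whose cone at
infinity has codimension one. This cone is not contained in
$\mathbf{p}^{-1}(\mathbf{p}(\Sigma))$. Hence there are bad points
$\lambda^{(j)}$ and numbers $t_{j}\to+\infty$ with
\begin{equation*}
\lambda_{i}^{(j)}/t_{j}^{d_{i}}\to\lambda_{i}^{0},\qquad\lambda^{0}\notin\mathbf{p}(\Sigma).
\end{equation*}
We pass to subsequences freely.

Write the corresponding eigenvectors as $e^{(k_{j},x)}F_{j}(x)$, choosing
$k_{j}$ so that $|F_{j}|$ is periodic. Let $\theta$ be the odd Jacobi theta
function. The functions $F_{j}\prod\theta((\alpha,x))^{m_{\alpha}}$ are entire,
and the moduli of their factors of automorphy do not depend on $j$. Normalize
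their maxima on a closed fundamental domain to be $1$. By Montel's theorem they
converge locally uniformly to a non-zero limit. So $F_{j}\to F\neq0$ outside
the walls, and $|F|$ is periodic.

Evaluating the eigenvalue equations at a point where $F\neq0$, we get
\begin{equation*}
\lambda_{i}^{(j)}=p_{i}(k_{j})+O\bigl((1+|k_{j}|)^{d_{i}-1}\bigr).
\end{equation*}
The $p_{i}$ have no common zero except the origin, so $k_{j}/t_{j}$ is bounded.
Its limit $k$ satisfies $\mathbf{p}(k)=\lambda^{0}$, and so $k\notin\Sigma$.

The first eigenvalue equation reads
$2\partial_{k_{j}}F_{j}+\hat{L}F_{j}=c_{j}F_{j}$ with constants $c_{j}$.
Dividing by $t_{j}$ gives $\partial_{k}F=cF$ in the limit. Therefore $F$ has no
poles on the walls transversal to $k$. If $\delta(k)\neq0$, then $F$ is entire
and bounded, so it is constant. If $k\in\Pi_{\alpha}$, then $F$ is constant on
the hyperplanes parallel to $\Pi_{\alpha}$, whose images in $X$ are compact.
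So $F=F_{0}((\alpha,x))$, where $F_{0}$ has poles only on
$\mathbb{Z}+\tau\mathbb{Z}$. Since $\alpha$ is primitive, $|F_{0}|$ has the
periods $1$ and $\tau$. If $F_{0}$ vanished at $0$, it would be entire and
bounded, hence zero. In both cases $\delta F$ vanishes at the origin to order
at most $M$.

Near the origin the holomorphic functions $G_{j}=\delta F_{j}$ converge to
$\delta F$, and $G_{j}(0)=0$. Let $G_{j,d}$ be their homogeneous components,
and put $r_{j}=\max_{d\leq M}t_{j}^{-d}\|G_{j,d}\|$. By the previous paragraph
$r_{j}t_{j}^{M}$ is bounded away from zero. The terms of degree greater than
$M$ contribute $O(t_{j}^{-M-1})$ to $G_{j}(x/t_{j})$ on compact sets. Thus
$G_{j}(x/t_{j})/r_{j}$ converges to a non-zero polynomial $G$ with
$\deg G\leq M$ and $G(0)=0$. Under this rescaling $t_{j}^{-d_{i}}I_{i}$ tends
to $L_{p_{i}}$, by Step 1. So $e^{(k,x)}G/\delta$ solves the rational system,
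contrary to Step 4.

\smallskip
\textit{Step 6: conclusion.} By Steps 3 and 5 and by $(\ast)$, the map $\rho$
is an isomorphism. Hence $\mathrm{gr}\,\mathcal{I}'=Q$. As
$\mathrm{gr}\,\mathcal{I}\subset Q$, we get $\mathcal{I}=\mathcal{I}'$, a free
$S$-module of rank $N$.

If $\lambda$ is not bad, then $v$ is a cyclic vector for the translations
acting on $\mathrm{Sol}_{\lambda}^{*}$, so their commutant is commutative.
Hence, for any integrals $P$ and $P'$, the coordinates of $\rho([P,P'])$ vanish
at all points which are not bad. A non-zero polynomial is nowhere zero on some
hypersurface, so by Step 5 these coordinates are zero. Thus $\mathcal{I}$ is
commutative. It is Gorenstein because $\mathrm{gr}\,\mathcal{I}=Q$ is. Finally,
$\mathrm{Sol}_{\lambda}$ is dual to the fibre of $\mathcal{I}$ at $\lambda$, so
each character of $\mathcal{I}$ has a one-dimensional eigenspace. $\square$

\section{Proof of Theorem 1}

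\textbf{Lemma 1.} \textit{If $\mathcal{A}$ is non-degenerate, then
$\mathbb{C}[V]$ is finite over $Q$ and $Q$ is finitely generated. Otherwise
$Q$ is not Noetherian.}

\textbf{Proof.} For the first assertion it suffices to treat $W=1$,
$\mathcal{A}=\mathcal{B}$, and then take invariants. As $Q$ is graded, we only
need, for each $b\neq0$, an element $q\in Q$ with $q(0)=0$ and $q(b)\neq0$.

Let $F$ be the intersection of the hyperplanes through $b$, so that
$V=F\oplus F^{\perp}$. Let $Q'$ be the algebra of polynomials quasi-invariant
along these hyperplanes. By induction on dimension, applied to $F^{\perp}$,
the map $V\to\mathrm{Spec}\,Q'$ is finite and its fibre through $b$ is a single
point. Put $h=\ell\prod_{(\beta,b)\neq0}\beta^{2m_{\beta}}$, where $\ell$ is
linear and $\ell(b)\neq0$. The image of the zero set of $h$ is closed and
misses the image of $b$. So some element of $Q'$ vanishes on this set but not
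at $b$. A power of it is divisible by $h$ and can be taken as $q$.

Now let $F$ be an intersection of hyperplanes and $0\neq b\in F\cap F^{\perp}$.
For $q\in Q$ we have $\partial_{b}q=0$ on $F$. By Euler's identity all
homogeneous $q$ of positive degree vanish at $b$. Hence the ideal
$\delta^{2}\mathbb{C}[V]^{W}$ of $Q$ is not finitely generated. $\square$

\medskip
\textbf{Lemma 2.} \textit{A balanced configuration is a locus configuration.
For a locus configuration and $\alpha\in\mathcal{B}$, the operator
$\mathcal{L}$ preserves the condition that $f/g_{\alpha}$ be quasi-invariant
along $\alpha$, and $\mathcal{L}U\subset U$. For $j\leq m_{\alpha}$ the order
of vanishing of $\mathcal{L}^{j}(\delta^{2})$ on $\Pi_{\alpha}$ is
$2m_{\alpha}-2j$.}

\textbf{Proof.} Let $z$ be the normal coordinate and $m=m_{\alpha}$. Then
\begin{equation*}
z^{m}Lz^{-m}=K-\sum_{\beta\neq\alpha}u_{\beta},\qquad
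K=\Delta-\frac{2m}{z}\partial_{z},\qquad Kz^{a}=a(a-2m-1)z^{a-2}.
\end{equation*}
So $K$ preserves quasi-invariance along $\alpha$. Together with (\ref{Le}) this
proves the assertions about locus configurations.

Next,
$gL(g^{-1})=\sum_{\alpha\neq\beta}m_{\alpha}m_{\beta}(\alpha,\beta)/(\alpha,x)(\beta,x)$.
The residue of this function on $\Pi_{\alpha}$ is proportional to
$\partial_{\alpha}\log g_{\alpha}$. It vanishes for $\alpha\in R$ by symmetry,
and for $\alpha\in\mathcal{B}$ if $\mathcal{A}$ is balanced. The function is
then a polynomial of degree $-2$, so $L(g^{-1})=0$. Hence
$\sum_{\beta\neq\alpha}u_{\beta}=g_{\alpha}K(g_{\alpha}^{-1})$, which is
quasi-invariant. $\square$

\medskip
From now on $\mathcal{A}$ is a locus configuration. Call an $H$-module
\textit{stable} if it is isomorphic to its twist by $\sigma_{t}$ for every
$t\in\mathbb{C}$. The nilpotency argument in the next lemma is that of
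\cite{BC}.

\medskip
\textbf{Lemma 3.} \textit{We have $\mathcal{L}\mathcal{M}\subset\mathcal{M}$.
If $\mathcal{M}'\subset\mathcal{M}$ is a right ideal with
$\mathcal{L}\mathcal{M}'\subset\mathcal{M}'$, then $\mathcal{M}/\mathcal{M}'$
is stable. In particular, $\mathcal{M}$ is stable.}

\textbf{Proof.} Let $D\in\mathcal{M}$. By (\ref{Le}) and Lemma 2,
$\mathcal{L}D$ lies in $eH[\delta^{-1}]$ and maps $\mathbb{C}[V]$ to $U$. Write
it as $\sum D_{w}w$ with differential operators $D_{w}$. A generic point of
$\Pi_{\alpha}$, $\alpha\in\mathcal{B}$, has a free orbit, and the jets of a
polynomial at the points of this orbit can be prescribed independently. So
each $D_{w}$ is regular at such a point. The coefficients of $\mathcal{L}D$ in
the PBW basis $y^{\nu}w$ therefore have no poles, and
$\mathcal{L}D\in\mathcal{M}$.

Put $\nabla D=\mathcal{L}D-Dy^{2}$. Filter $H[\delta^{-1}]$ by the degree in
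$x$ of the coefficients in the same basis. Commutation with $y^{2}$ lowers this
degree, and $\mathcal{L}e-y^{2}e$ has negative degree by (\ref{Le}). So
$\nabla$ lowers the degree. Non-zero elements of $H$ have non-negative degree,
so $\nabla$ is locally nilpotent on $\mathcal{M}$. From
$\nabla(Dh)=(\nabla D)h+D[y^{2},h]$ we get
\begin{equation*}
e^{t\nabla}(Dh)=e^{t\nabla}(D)\,\sigma_{t}(h),\qquad h\in H.
\end{equation*}
The bijections $e^{t\nabla}$ preserve $\mathcal{M}'$ and give the required
isomorphisms. $\square$

\medskip
We need a form of the restriction functor of Bezrukavnikov and Etingof
\cite{BE}. Let $W'$ be the stabilizer of a point, and let $V'$ be the
complement of the mirrors which are not mirrors of $W'$. Let $H'$ be generated
by $\mathbb{C}[V']$, $W'$ and the Dunkl operators $y_{a}'$ of $W'$, $a\in V$.

\medskip
\textbf{Lemma 4.} \textit{If $E$ is a left $H$-module, then
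$E'=\mathbb{C}[V']\otimes_{\mathbb{C}[V]}E$ is an $H'$-module. A good order
filtration on $E$ induces one on $E'$, and $\mathrm{gr}\,E'$ is the restriction
of $\mathrm{gr}\,E$ to $V'\times V$.}

\textbf{Proof.} Consider the space of operators $B=\sum_{w\in W}H'w$. Since
$y_{a}-y_{a}'\in\sum_{w}\mathbb{C}[V']w$, it is closed under right
multiplication by $H$. So it is an $(H',H)$-bimodule. By the PBW theorem the
product map $\mathbb{C}[V']\otimes_{\mathbb{C}[V]}H\to B$ is an isomorphism of
filtered spaces: both sides have the associated graded space
$\mathbb{C}[V'\times V]\otimes\mathbb{C}W$. Thus $E'=B\otimes_{H}E$. The
operators $y_{a}$ and $y_{a}'$ have the same symbol, which gives the last
assertion. $\square$

\medskip
The next lemma is the key step. A related use of supports of modules over
Cherednik algebras to prove the Cohen--Macaulay property appears in \cite{EGL}.

\medskip
\textbf{Lemma 5.} \textit{Let $\mathcal{A}$ be non-resonant. Let $E$ be a
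finitely generated graded stable $H$-module, left or right, on which $\delta$
acts locally nilpotently. Then $E=0$.}

\textbf{Proof.} The anti-involution $x\mapsto x$, $y\mapsto-y$,
$w\mapsto w^{-1}$ reduces the statement to left modules. Suppose that
$E\neq0$.

Choose homogeneous generators of $E$. Define an order filtration by giving them
order zero, and a filtration by total degree by giving them their degrees in
the grading. On the component of $E$ of degree $d$, order $j$ corresponds to
total degree $d+2j$. So the two filtrations give the same module
$\mathrm{gr}\,E$. Let $Z\subset V\times V$ be its support. The automorphisms
$\sigma_{t}$ preserve the filtration of $H$ by total degree, so $Z$ is
invariant under $(x,\xi)\mapsto(x+t\xi,\xi)$. Also $\delta(x)=0$ on $Z$.
Therefore
\begin{equation}
Z\subset\bigcup_{\alpha\in\mathcal{B}}\Pi_{\alpha}\times\Pi_{\alpha}.
\label{support}
\end{equation}

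Choose $(b,\eta)\in Z$ such that the stabilizer $W'$ of $b$ has the least
possible order, and let $F$ be the fixed subspace of $W'$. With $V'$ as in
Lemma 4, put $F'=F\cap V'$ and $Z'=Z\cap(V'\times V)\neq\varnothing$.
Stabilizers are generated by reflections, so the stabilizer of any point of
$V'$ is contained in $W'$. By minimality, $x\in F$ whenever $(x,\xi)\in Z'$.
Applying this to $x+t\xi$ for small $t$ gives $\xi\in F$. Thus
$Z'\subset F'\times F$.

It follows that the coordinates on $F^{\perp}$ act locally nilpotently on $E'$.
Hence the polynomials on $F$ which are invertible on $F'$ act invertibly. For
$a\in F$ we have $y_{a}'=\partial_{a}$. So $E'$ is a module over the ring
$\mathcal{D}(F')$ of differential operators on $F'$, with a commuting action of
$H(W')$. A power of the ideal of $F'\times F$ kills $\mathrm{gr}\,E'$.
Therefore $E'$ is finitely generated over $\mathcal{D}(F')$, with the
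characteristic variety $Z'$.

By Gabber's theorem \cite{Ga}, the ideal of each irreducible component of $Z'$
is closed under the Poisson bracket on $F'\times F$. By (\ref{support}) this
ideal contains $(\alpha,x)$ and $(\alpha,\xi)$ for some
$\alpha\in\mathcal{B}$. Their bracket is, up to sign, the square of the
projection of $\alpha$ to $F$. So this square is zero.

Since $E'$ is finitely generated over $\mathcal{D}(F')$, its annihilator in
$H(W')$ contains $x_{a}^{j}$ for some $j$ and all $a\in F^{\perp}$. It is a
proper two-sided ideal. Commuting $j$ times with the element $y^{2}$ of $H(W')$
shows that it contains $(y_{a}')^{j}$. By the PBW theorem it has finite
codimension, so $H(W')$ has a non-zero finite-dimensional module. Thus
$\mathcal{A}$ is resonant, a contradiction. $\square$

\medskip
Put $U'=\mathcal{M}\,\mathbb{C}[V]$. This is a graded $Q$-submodule of $U$. It
contains $\delta^{2}\mathbb{C}[V]^{W}$ and is preserved by $\mathcal{L}$.

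\medskip
\textbf{Lemma 6.} \textit{If $\mathcal{A}$ is non-degenerate, the support of
$U/U'$ has codimension at least two.}

\textbf{Proof.} The quotient is killed by $\delta^{2}$. Fix
$\alpha\in\mathcal{B}$ and $f\in U$. It suffices to find $q\in Q$, not
identically zero on $\Pi_{\alpha}$, with $qf\in U'$.

For $h\in\mathbb{C}[V]^{W}$ put $q_{h}=\sum f_{\beta}\,(h+s_{\beta}h)$, where
$f_{\beta}$ is given by (\ref{falpha}) and $\beta\in\mathcal{B}$ runs over the
orbit of $\pm\alpha$. Then $q_{h}\in Q$, and $q_{h}=2f_{\alpha}h$ on
$\Pi_{\alpha}$.

If the order of $f$ on $\Pi_{\alpha}$ is less than $2m_{\alpha}$, it is even.
By Lemma 2 it is then the order of some $f'=\mathcal{L}^{j}(\delta^{2})\in U'$.
Write $f/f'=h_{1}/h_{2}$ with invariant polynomials which are not identically
zero on $\Pi_{\alpha}$. The element $q_{h_{2}}f-q_{h_{1}}f'$ of $U$ has a higher
order on $\Pi_{\alpha}$. Repeating this, we may assume that $f$ is divisible by
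$\alpha^{2m_{\alpha}}$, and so by $\beta^{2m_{\beta}}$ for all $\beta$ in the
orbit. Then $q_{1}f\in\delta^{2}\mathbb{C}[V]^{W}\subset U'$. $\square$

\medskip
\textbf{Proof of Theorem 1.} The left modules
$E^{i}=\mathrm{Ext}^{i}_{H}(\mathcal{M},H)$ are finitely generated and graded.
They are stable by Lemma 3. Since $\delta^{2}eH\subset\mathcal{M}\subset eH$,
the localization of $\mathcal{M}$ at $\delta$ is the projective module
$eH[\delta^{-1}]$. Ext commutes with localization, so $\delta$ acts locally
nilpotently on $E^{i}$ for $i>0$. By Lemma 5 these modules vanish. The
projective dimension $d$ of $\mathcal{M}$ is finite, and $E^{d}\neq0$. Hence
$d=0$.

Now let $\mathcal{A}$ be non-degenerate. We have
$\mathcal{M}\otimes_{H}\mathbb{C}(V)=\mathbb{C}(V)^{W}$. As $\mathcal{M}$ is
flat, $\mathcal{M}\otimes_{H}E=\mathcal{M}E$ for every $H$-submodule
$E\subset\mathbb{C}(V)$. For non-zero $p\in Q$ the derivation $\mathrm{ad}\,p$
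preserves $\mathcal{M}$ and is locally nilpotent. Moving $p^{-1}$ past the
elements of $\mathcal{M}$, in either direction, we get
\begin{equation*}
\mathcal{M}\otimes_{H}\mathbb{C}[V][p^{-1}]=U'[p^{-1}].
\end{equation*}
Consider the \v{C}ech complex
\begin{equation*}
0\to\mathbb{C}[V]\to\bigoplus_{i}\mathbb{C}[V][p_{i}^{-1}]\to\ldots\to
\mathbb{C}[V][(p_{1}\cdots p_{n})^{-1}]\to0.
\end{equation*}
It is a complex of $H$-modules, exact except in degree $n$. Tensoring with
$\mathcal{M}$ gives the \v{C}ech complex of $U'$, which is therefore also exact
except in degree $n$. So the finitely generated graded $S$-module $U'$ has
depth $n$ and is free. By Lemma 6 and $(\ast)$ we have $U=U'$, and $U$ is
Cohen--Macaulay.

Finally, put $\mathcal{M}'=\sum_{j}\mathcal{L}^{j}\delta^{l}eH$. The module
$\mathcal{M}/\mathcal{M}'$ is graded, and it is stable by Lemma 3. It is a
subquotient of $eH/\delta^{l}eH$, so $\delta$ acts on it locally nilpotently.
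By Lemma 5, $\mathcal{M}=\mathcal{M}'$. Applying both sides to $\mathbb{C}[V]$
gives (\ref{generation}). $\square$

\section{Concluding remarks}

For a locus configuration which is not balanced, Theorem 1 gives the
Cohen--Macaulay property of the module $U$ only. We do not know when the
algebra $Q$ has it too. Nor do we claim that non-resonance is necessary for
either conclusion of that theorem.

Theorem 3 starts from $n$ given commuting integrals and determines all the
others. It uses the fact that parallel walls differ by periods. This fails for
the Inozemtsev operator with unequal couplings at the half-periods, where the
multiplicities at the origin need not determine the symbols. It would be
interesting to find the right statement in that case, and to obtain formulae
for the additional integrals of (\ref{Hm}) as explicit as the recursion in
\cite{Kh}.

\end{document}
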